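\documentclass[12pt]{article}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\obs{{\rm obs}}
\def\MI{{\rm MI}}
\def\pr{{\rm pr}}
\def\Pn{\mathbb{P}_n}
\def\N{\mathcal{N}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{\bf Model-averaged multiple imputation under informative sampling: the sharp range of validity in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goh and Kim proposed to average over imputation models under informative sampling, and gave an oracle theorem for a fixed parameter of fixed dimension. We prove an oracle theorem for exponential family regression in which the number $p$ of candidate coefficients may grow exponentially with the sample size $n$. The nonzero coefficients may be as small as a multiple of $(\log p/n)^{1/2}$, and their number may be any $o(n^{1/2})$. Neither rate can be improved: the first for any selection rule, the second for any imputation method followed by a pseudo likelihood analysis. We also find the exact limit of the original data augmentation algorithm. Its variance estimator is consistent if and only if a matrix identity holds, and the limiting coverage of its intervals can be any number in $(0,1)$. Two remedies are given, both valid in high dimensions. One is an asymptotically exact variance estimator. The other changes only the imputation step, so that Rubin's formula never undercovers in the limit.
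\end{abstract}

\noindent\textbf{\textit{Key words:}} Data augmentation, Item nonresponse, Oracle property, Pseudo likelihood, Rubin's formula.

\section{Introduction}

Survey files with item nonresponse are often completed by multiple imputation (Rubin, 1987). The imputer then faces two difficulties: the design may be informative, and the covariates that belong in the imputation model are unknown. Kim and Yang (2017) addressed the first with a data augmentation algorithm built on the sampling distribution of the pseudo maximum likelihood estimator. Goh and Kim (2018) addressed the second by adding a step that draws the model. Their main result, Theorem 3, says that for a fixed parameter of fixed dimension the pooled estimator and Rubin's variance estimator behave as if the true model were known. From it they infer a standard normal limit. High-dimensional models are left for later work.

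The closest subsequent result is due to An, Dagdoug and Haziza (2026). They prove an oracle property for linear regression imputation with a fixed number of covariates and a noninformative design, and they name informative designs as an open direction. Without imputation, selection with survey weights is treated by Xu, Chen and Mantel (2013) and Lumley and Scott (2015), and selective inference in growing dimension by Jasiak and Tuvaandorj (2023). Williams and Savitsky (2021) and Morikawa, Kim and Chang (2026) calibrate posterior distributions for complete survey data. Rubin's formula is known to be biased for some weighted analyses (Kott, 1995; Robins and Wang, 2000; Kim et al., 2006). We know of no oracle theorem for multiple imputation under an informative design in growing dimension, nor of a determination of when the two algorithms above escape this bias.

This paper supplies both. Let $s$ be the size of the true model and $\beta$ the smallest magnitude of a coefficient that has to be selected. We give a procedure with the oracle property, and with asymptotically exact intervals, whenever
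\[
s^2=o(n),\qquad n\beta^2\to\infty,\qquad n\beta^2\ge C\log p,\qquad Cs\log p\le n .
\]
The last condition typically follows from the third. The first three cannot be weakened, apart from the constant. We then show that the normal limit stated by Goh and Kim is false in general, and we give the necessary and sufficient condition for it.

Several tools are borrowed. Our model weights combine the pseudo likelihood criterion of Xu et al.\ (2013) with a penalty like those of Chen and Chen (2008) and Fan and Tang (2013). Our variance estimator is a linearization in the spirit of Robins and Wang (2000). The signal lower bound is the usual Fano argument (Wainwright, 2009). Barriers at $s^2\asymp n$ are familiar for other estimators (Portnoy, 1988; Cattaneo, Jansson and Ma, 2019; Lin et al., 2024). To analyse the Markov chain we use the autoregressive approximation of iterated imputation (Wang and Robins, 1998; Nielsen, 2000) and the mirror descent view of EM (Lu, Freund and Nesterov, 2018; Kunstner, Kumar and Schmidt, 2021).

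Section 2 fixes notation and recalls the existing algorithm. Section 3 describes the new procedure, and Section 4 states the theorems. Section 5 works out an example in closed form, and Section 6 discusses limitations. All proofs are in the Appendix.

\section{Basic setup}

The finite population consists of independent copies $(x_i,y_i,\delta_i)$, $i=1,\ldots,N$, of $(x,y,\delta)$. For a sampled unit, $x_i$ is always recorded and $y_i$ is recorded when $\delta_i=1$. In the population, $y$ and $\delta$ are conditionally independent given $x$. The response model is a minimal exponential family with density
\[
f(y\mid x;\theta)=\exp\{y^\T X\theta-\psi(X\theta)\},\qquad \theta\in\mathbb{R}^p,
\]
with respect to a fixed measure. Here $y\in\mathbb{R}^q$ is the sufficient statistic, $q$ is fixed, and $X=X(x)$ is a $q\times p$ matrix. Canonical generalized linear models have $q=1$ and $X=x^\T$. Multinomial regression, and normal regression with unknown variance in its natural parameters, have $q>1$. Write $\mu=\nabla\psi$ and $\Psi=\nabla^2\psi$. The true parameter is $\theta^\dagger$, and $\varepsilon=y-\mu(X\theta^\dagger)$.

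Let $A$ be the sample, $I_i$ the inclusion indicators and $\pi_i=\pr(I_i=1\mid\mathcal F)$. The information $\mathcal F$ contains the whole finite population, so the design may depend on the $y_i$ and $\delta_i$. Let $n$ be a nonrandom number of the order of the sample size, and put
\[
\omega_i=\frac{n}{N\pi_i},\qquad \Pn z=\frac1n\sum_{i\in A}\omega_iz_i,\qquad
\hat v(z)=\frac1n\sum_{i,j\in A}d_{ij}z_iz_j^\T .
\]
Thus $\Pn z$ is the Horvitz--Thompson mean, and $\hat v(z)/n$ is the estimator of its variance used in sandwich formulas. The observed data $D_\obs$ include the $\omega_i$ and $d_{ij}$. The dimension, the population law and the design may all change with $n$.

A model is a set $\kappa\subset\{1,\ldots,p\}$ containing a prescribed set $\kappa_0$, such as the intercept. Its complement is $\bar\kappa$, and $X_\kappa$ denotes the corresponding columns of $X$. The true model is $\tau=\kappa_0\cup\{j:\theta_j^\dagger\ne0\}$. We put $s=|\tau|\ge1$ and $\beta=\min_{j\in\tau\setminus\kappa_0}|\theta_j^\dagger|$, with $\beta=\infty$ if $\tau=\kappa_0$. To ensure that estimators exist, we fix a compact convex set $\E$ in the interior of the natural parameter space and use
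\[
\Theta_\kappa=\{\theta:\ \theta_{\bar\kappa}=0,\ X_i\theta\in\E\text{ for all }i\in A\}.
\]
Vectors and matrices indexed by $\kappa$ are padded with zeros when convenient.

Given a completed data set and a model $\kappa$, the analyst computes the minimizer $\hat\theta^*_\kappa$ of $\ell^*(\theta)=\Pn\{\psi(X\theta)-y^\T X\theta\}$ over $\Theta_\kappa$, and the sandwich matrix
\begin{equation}\label{sand}
\hat V^*_\kappa=n^{-1}H(\hat\theta^*_\kappa)^{-1}\,\hat v\big[X_\kappa^\T\{y-\mu(X\hat\theta^*_\kappa)\}\big]\,H(\hat\theta^*_\kappa)^{-1},\qquad H(\theta)=\Pn X_\kappa^\T\Psi(X\theta)X_\kappa .
\end{equation}
From $M$ pairs of a model $\kappa^{(m)}$ and a completed data set, with results $\hat\theta^{(m)}$ and $\hat V^{(m)}$, Rubin's formula gives
\begin{equation}\label{rubin}
\hat\theta_\MI=M^{-1}\sum_m\hat\theta^{(m)},\qquad \hat V_\MI=W+(1+M^{-1})B,
\end{equation}
where $W$ is the average of the $\hat V^{(m)}$ and $B$ is the sample covariance matrix of the $\hat\theta^{(m)}$. The value $M=\infty$ denotes the limit given $D_\obs$.

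Goh and Kim (2018) generate the pairs by iterating the following steps, where $p(\kappa)$ and $p(\cdot\mid\kappa)$ are priors and $\phi$ is the normal density.
\begin{enumerate}
\item[(a)] Compute the full-model estimator $\tilde\theta$ and its sandwich matrix $\tilde V$ from the current completed data. Draw $\kappa$ with probability proportional to
\[
p(\kappa)\,\phi(0\mid\tilde\theta_{\bar\kappa},\tilde V_{\bar\kappa,\bar\kappa})\,p(\tilde\theta_\kappa-\tilde V_{\kappa,\bar\kappa}\tilde V_{\bar\kappa,\bar\kappa}^{-1}\tilde\theta_{\bar\kappa}\mid\kappa).
\]
For the full model this reads $p(\kappa)p(\tilde\theta\mid\kappa)$.
\item[(b)] Draw from $\N(\hat\theta^*_\kappa,\hat V^*_\kappa)$, and let $\theta^*$ be the Euclidean projection of the draw on $\Theta_\kappa$.
\item[(c)] Replace the missing $y_i$ by independent draws from $f(y\mid x_i;\theta^*)$.
\end{enumerate}
This is the normal-approximation form that they implement; we have added only the restriction to $\Theta_\kappa$. With a single candidate model it is the corresponding form of the algorithm of Kim and Yang (2017). Step (a) requires a fit of the full model and so is unavailable when $p$ is much larger than $n$.

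\section{Proposed method}

We keep the scheme of Goh and Kim: draw a model, impute, analyse and pool. The first two operations, however, are based on the respondents, whose weighted score is unbiased. Let $\hat\theta_\kappa$ minimize
\[
\ell(\theta)=\Pn\,\delta\{\psi(X\theta)-y^\T X\theta\}
\]
over $\Theta_\kappa$. For a penalty $\lambda=\lambda_n$, put $K=\min(p,\lfloor n/\lambda\rfloor)$ and
\begin{equation}\label{post}
p(\kappa\mid D_\obs)\propto\exp\{-n\ell(\hat\theta_\kappa)-\lambda|\kappa|\},\qquad \kappa\supset\kappa_0,\quad|\kappa|\le K .
\end{equation}
With $\mu$ and $\Psi$ evaluated at $X\hat\theta_\kappa$, define
\begin{align*}
H_1&=\Pn\,\delta X_\kappa^\T\Psi X_\kappa, & \Omega_1&=\hat v\{\delta X_\kappa^\T(y-\mu)\},\\
H_0&=\Pn(1-\delta)X_\kappa^\T\Psi X_\kappa, & \Omega_0&=\Pn\,\omega(1-\delta)X_\kappa^\T\Psi X_\kappa,
\end{align*}
and, with $H=H_0+H_1$,
\begin{equation}\label{VUJ}
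V_\kappa=H_1^{-1}\Omega_1H_1^{-1},\qquad U_\kappa=H^{-1}(\Omega_1+2\Omega_0)H^{-1},\qquad J_\kappa=H^{-1}H_0 .
\end{equation}
Here $V_\kappa/n$ estimates the variance of $\hat\theta_\kappa$, and $J_\kappa$ is the fraction of missing information. Given positive semidefinite matrices $\Sigma_\kappa$ computed from $D_\obs$, the procedure is as follows.
\begin{enumerate}
\item (Model sampling) Draw $\kappa^{(1)},\ldots,\kappa^{(M)}$ independently from \eqref{post}.
\item (Imputation) For each $m$, with $\kappa=\kappa^{(m)}$, draw from $\N(\hat\theta_\kappa,\Sigma_\kappa/n)$, project on $\Theta_\kappa$ to obtain $\theta^*$, and apply step (c).
\item (Analysis) Compute $\hat\theta^{(m)}$ and $\hat V^{(m)}$ under $\kappa^{(m)}$ as in \eqref{sand}.
\item (Pooling) Compute $\hat\theta_\MI$ and $\hat V_\MI$ from \eqref{rubin}.
\end{enumerate}
The conventional choice is $\Sigma_\kappa=V_\kappa$. We also consider the \emph{calibrated} choice
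\begin{equation}\label{cal}
\Sigma_\kappa=J_\kappa^{-1}(V_\kappa-U_\kappa)_+(J_\kappa^{-1})^\T,
\end{equation}
where $(\cdot)_+$ replaces the negative eigenvalues of a symmetric matrix by zero. As an alternative to $\hat V_\MI$ we propose
\begin{equation}\label{That}
\hat T_\MI=\frac1{nM}\sum_m\Big(V_{\kappa^{(m)}}+\frac{\Gamma_{\kappa^{(m)}}}{M}\Big)+B_{\rm mod},\qquad
\Gamma_\kappa=J_\kappa\Sigma_\kappa J_\kappa^\T+H^{-1}\Omega_0H^{-1},
\end{equation}
where $B_{\rm mod}$ is the sample covariance matrix of $\hat\theta_{\kappa^{(1)}},\ldots,\hat\theta_{\kappa^{(M)}}$. The three terms represent sampling, imputation and model uncertainty.

\section{Main results}

Throughout, $c$ and $C$ are positive constants not depending on $n$. We write $|\cdot|$ for the norm of $\mathbb{R}^q$ and $\|\cdot\|$ for other Euclidean and operator norms. If $p=1$, $\log p$ is to be read as $\log2$.

\begin{assumption}\label{A1}
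There are a constant $r_0>0$ and a vector $\theta^\circ$ supported on $\kappa_0$ such that the balls of radius $r_0$ around $X\theta^\dagger$ and $X\theta^\circ$ lie in $\E$ almost surely.
\end{assumption}
\begin{assumption}\label{A2}
The columns of $X$ have norm at most one. Every unit vector $v$ with at most $2K$ nonzero entries satisfies $E(\delta|Xv|^2)\ge c$ and $E|Xv|^4\le C$.
\end{assumption}
\begin{assumption}\label{A3}
We have $\max_i\omega_i\le C$. There is a constant $L\ge1$ such that, for all real $b_1,\ldots,b_N$ of a common sign,
\[
E\Big\{\exp\Big(\sum_ib_iI_i\Big)\,\Big|\,\mathcal F\Big\}\le\prod_i\{1+\pi_i(e^{Lb_i}-1)/L\}.
\]
\end{assumption}
\begin{assumption}\label{A4}
The matrix $D=(d_{ij})$ is symmetric, $0\preceq D\preceq C\,{\rm diag}(\omega_i)$, and $d_{ii}=\omega_i^2\{1+o(1)\}$ uniformly in $i$.
\end{assumption}
The last assumption is the usual design central limit theorem. It concerns a bounded nonrandom sequence of contrasts $a\in\mathbb{R}^p$. Let $\I=E\{\delta X^\T\Psi(X\theta^\dagger)X\}$ and $g_a=\delta\,a_\tau^\T\I_{\tau,\tau}^{-1}X_\tau^\T\varepsilon$.
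\begin{assumption}\label{A5}
For some constants $\sigma_n\ge c$, we have $n^{1/2}\Pn g_a/\sigma_n\to\N(0,1)$ in distribution and $\hat v(g_a)/\sigma_n^2\to1$ in probability.
\end{assumption}

\begin{remark}\rm
The inequality in Assumption \ref{A3} holds with $L=1$ when the $I_i$ are negatively associated. This covers Poisson, stratified simple random and rejective sampling (Joag-Dev and Proschan, 1983). It also holds when clusters are selected by such a design and at most $L$ units are then taken from each, independently across clusters and by any method. Indeed, within a cluster convexity gives $\exp(\sum b_iI_i)\le1+\sum I_i(e^{Lb_i}-1)/L$, and $1+\sum z_i\le\prod(1+z_i)$ for $z_i\ge-1$ of a common sign.

Assumption \ref{A4} holds for $D={\rm diag}(\omega_i^2)$, and for the stratified with-replacement variance formula with at most $L$ sampled units per cluster. Under Poisson sampling with $\omega_i=\omega(x_i,y_i)\in[c,C]$ and $D$ diagonal, Assumption \ref{A5} follows from Lyapunov's theorem whenever $\|a_\tau\|\ge c$.
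\end{remark}

Our range of dimensions and signals is
\begin{equation}\label{range}
s^2/n\to0,\qquad\lambda\to\infty,\qquad C_0\log p\le\lambda\le\min(n/s,\ n\beta^2/C_0).
\end{equation}
An admissible $\lambda$ exists under the conditions displayed in Section 1. We begin with model selection.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1}--\ref{A3} there is a constant $C_0$, depending only on the family, on $\E$ and on the constants in the assumptions, such that \eqref{range} implies
\[
\sum_{\kappa\ne\tau}p(\kappa\mid D_\obs)\big(1+n\|\hat\theta_\kappa-\hat\theta_\tau\|^2\big)\le Ce^{-\lambda/3}
\]
with probability tending to one. On this event, the conditional law of the $M$ models and completed data sets is within total variation distance $CMe^{-\lambda/3}$ of the law obtained with $\tau$ known.
\end{theorem}

The proof is in Appendix B. When $Me^{-\lambda/3}\to0$, the oracle property therefore extends to every analysis of the completed files, including imputed means and quantiles. The next theorem, which is our main result, puts no upper limit on $M$. It requires that, with probability tending to one,
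\begin{equation}\label{Sig}
\|\Sigma_\tau\|\le C,\qquad\max_\kappa\|\Sigma_\kappa\|\le Cp^3 .
\end{equation}
This holds for $\Sigma_\kappa=V_\kappa$. It holds for \eqref{cal} if Assumption \ref{A2} is also true with $1-\delta$ in place of $\delta$.

\begin{theorem}\label{T2}
Assume the conditions of Theorem \ref{T1}, Assumption \ref{A4} and \eqref{Sig}. Let $a$ be a bounded nonrandom sequence in $\mathbb{R}^p$, and let $M=M_n\in\{2,3,\ldots,\infty\}$.
\begin{enumerate}
\item[(i)] If $M\to\infty$, then
\[
n^{1/2}a^\T(\hat\theta_\MI-\hat\theta_\tau)=o_p(1),\qquad
n\,a^\T\hat V_\MI a=a^\T(U_\tau+J_\tau\Sigma_\tau J_\tau^\T)a+o_p(1).
\]
\item[(ii)] For any $M$, we have $n\,a^\T\hat T_\MI a=a^\T(V_\tau+\Gamma_\tau/M)a+o_p(1)$. Suppose that Assumption \ref{A5} holds, and that either $M\to\infty$ or $a^\T\Gamma_\tau a$ is within $o_p(1)$ of a nonrandom sequence. Then
\[
\frac{a^\T(\hat\theta_\MI-\theta^\dagger)}{(a^\T\hat T_\MI a)^{1/2}}\to\N(0,1)\quad\text{in distribution}.
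\]
\end{enumerate}
\end{theorem}

The proof is in Appendix C. For $M\to\infty$, the pair $(\hat\theta_\MI,\hat T_\MI)$ reproduces the mean and variance of $\N(\hat\theta_\tau,V_\tau/n)$, the normal approximation to the posterior distribution based on the respondents' estimator in the true model. Since the theorem allows arbitrary sequences of populations and designs, it holds uniformly over the range \eqref{range}. Part (i) also shows how much an imputer can do for an analyst who uses Rubin's formula.

\begin{corollary}\label{C1}
Under the conditions of Theorem \ref{T2}(i), the calibrated choice \eqref{cal} gives
\[
n\,a^\T\hat V_\MI a=a^\T V_\tau a+a^\T(U_\tau-V_\tau)_+a+o_p(1).
\]
Under Assumption \ref{A5}, the normal interval based on $\hat V_\MI$ therefore has at least its nominal coverage in the limit. If some choice of $\Sigma_\tau$ makes Rubin's formula consistent, in the sense that $\|U_\tau+J_\tau\Sigma_\tau J_\tau^\T-V_\tau\|=o_p(1)$, then so does the calibrated choice.
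\end{corollary}

We next show that the range is sharp. Both parts of the following theorem concern the normal linear model with unit variance and no missing data, in settings that satisfy Assumptions \ref{A1}--\ref{A4}.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] Let the covariates be $p\ge2$ independent random signs, let $N=n$ and $\pi_i=1$, and let $\theta^\dagger=\beta e_j$ for an unknown coordinate $j$, where $0<\beta\le1$. If some possibly randomized rule identifies $j$ with probability tending to one, uniformly in $j$, then $n\beta^2\to\infty$ and $\liminf n\beta^2/\log p\ge2$.
\item[(ii)] Let $\gamma>0$ and $p=s\sim\gamma n^{1/2}$, with all coordinates in $\kappa_0$, $\theta^\dagger=0$ and $\E=[-2\gamma,2\gamma]$. Let $x$ consist of a one followed by independent random signs. Use Poisson sampling with $N=n$, and with $\pi_i=1/2$ if $y_i>0$ and $\pi_i=1$ otherwise. Then the first coordinate of $n^{1/2}(\hat\theta_\MI-\theta^\dagger)$ converges in distribution to $\N\{-\gamma(2\pi)^{-1/2},3/2\}$.
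\end{enumerate}
\end{theorem}

The proof is in Appendix D. In part (ii) the true model is known and nothing is imputed, so the conclusion applies to every imputation method. No variance estimator can restore a standard normal limit, because the limiting median is not zero. The bias is caused by the informative design: with weights unrelated to $y$, weighted least squares is conditionally unbiased in any dimension in which it is defined.

Finally we return to the algorithm (a)--(c), in fixed dimension. Consider Poisson sampling with $\omega_i=\omega(x_i,y_i)\in[c,C]$ for a fixed function $\omega$, with $n/N\to0$, and with $D={\rm diag}\{\omega_i^2(1-\pi_i)\}$, which gives the sandwich formula of Goh and Kim. With $\Psi=\Psi(X\theta^\dagger)$, the matrices of Section 3 for the model $\tau$ have the limits
\begin{align*}
H_1&=E(\delta X_\tau^\T\Psi X_\tau), & \Omega_1&=E(\omega\delta X_\tau^\T\varepsilon\varepsilon^\T X_\tau),\\
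H_0&=E\{(1-\delta)X_\tau^\T\Psi X_\tau\}, & \Omega_0&=E\{\omega(1-\delta)X_\tau^\T\Psi X_\tau\}.
\end{align*}
Let $V$, $U$ and $J$ be formed from these limits as in \eqref{VUJ}.

\begin{theorem}\label{T4}
Let $p$ and the population law be fixed, let Assumptions \ref{A1} and \ref{A2} hold with $K=p$, and use the design just described. Let the $p(\kappa)$ be fixed and positive, and let the prior densities be fixed, continuous, positive and bounded. Run $M\to\infty$ independent copies of the algorithm (a)--(c) for $T\ge C_1\log n$ iterations, where $C_1$ is a sufficiently large constant. The copies start at step (c), from a common but arbitrary law for $\theta^*$ on the parameter set of the full model. Then $\pr(\kappa^{(1)}=\tau)\to1$, and
\[
n^{1/2}(\hat\theta_\MI-\theta^\dagger)\to\N\left\{0,\begin{pmatrix}V&0\\0&0\end{pmatrix}\right\},\qquad
n\hat V_\MI\to\begin{pmatrix}R&0\\0&0\end{pmatrix},\qquad R=\sum_{k\ge0}J^kU(J^k)^\T,
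\]
in distribution and in probability, respectively. Moreover, $R=V$ if and only if
\begin{equation}\label{iff}
\Omega_1H_1^{-1}H_0+H_0H_1^{-1}\Omega_1=2\Omega_0 .
\end{equation}
\end{theorem}

The proof is in Appendix E. The theorem covers $M=\infty$ and any stationary law of the chain. It confirms that the algorithm behaves as if $\tau$ were known, without assuming that (a)--(c) are the conditionals of a joint distribution. The studentized estimator, however, has limiting covariance $R^{-1/2}VR^{-1/2}$. The standard normal limit stated after Theorem 3 of Goh and Kim (2018) thus holds exactly when \eqref{iff} does, as happens for equal weights. Taking $\kappa_0=\{1,\ldots,p\}$ gives the same conclusion for the algorithm of Kim and Yang (2017). The reason is that an imputed residual is unrelated to the weight of its unit, whereas an observed residual need not be.

\section{An example}

Consider logistic regression in which the intercept belongs to $\kappa_0$ and all other covariates are irrelevant. Let $\pr(y=1)=m$, and let $\delta$ be independent of everything else with $\pr(\delta=1)=r\in(0,1)$. Suppose that units with $y=1$ have $k$ times the weight of units with $y=0$. Then $J=1-r$, and direct substitution gives
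\[
\frac RV=\frac{r+2(1-r)\chi}{2-r},\qquad \frac UV=r\{r+2(1-r)\chi\},\qquad
\chi=\frac{\Omega_0/H_0}{\Omega_1/H_1}=\frac{mk+1-m}{(1-m)k+m}.
\]
As $m$, $k$ and $r$ vary, $R/V$ takes every positive value. The limiting coverage of the algorithm (a)--(c) therefore takes every value in $(0,1)$, even though the data are missing completely at random.

Table \ref{tab} evaluates these formulas. The calibrated imputation removes the undercoverage. In the last two rows $U>V$, so by Theorem \ref{T2}(i) no choice of $\Sigma_\kappa$ makes Rubin's formula exact, and \eqref{That} is needed. In the binary simulation of Goh and Kim the two weights differ by a factor of only about $1.3$, which may explain why no distortion was seen there.

\begin{table}[ht]
\centering
\caption{Limits for $m=0.1$ and $M\to\infty$. Ratio: estimated over true variance. CP: coverage (\%) of the nominal 95\% interval.}\label{tab}
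\medskip
\begin{tabular}{|c|c|cc|cc|cc|}
\hline
& & \multicolumn{2}{c|}{Algorithm (a)--(c)} & \multicolumn{2}{c|}{Calibrated, $\hat V_\MI$} & \multicolumn{2}{c|}{$\hat T_\MI$}\\
$k$ & $r$ & Ratio & CP & Ratio & CP & Ratio & CP\\
\hline
10 & 0.6 & 0.55 & 85.3 & 1 & 95 & 1 & 95\\
10 & 0.3 & 0.35 & 75.3 & 1 & 95 & 1 & 95\\
1 & any & 1 & 95 & 1 & 95 & 1 & 95\\
0.1 & 0.6 & 3.17 & $>99.9$ & 2.66 & 99.9 & 1 & 95\\
0.1 & 0.3 & 4.12 & $>99.9$ & 2.10 & 99.6 & 1 & 95\\
\hline
\end{tabular}
\end{table}

\section{Concluding remarks}

Model-averaged multiple imputation has the oracle property under informative sampling at the optimal signal rate, over the whole range of sparsity in which pseudo likelihood inference is reliable. Valid intervals require a change to either the imputation step or the variance formula.

The results have limitations. We treat exponential families with bounded covariates, linear predictors and relative weights, whereas Goh and Kim work with a general parametric family. Theorem \ref{T4} is proved for Poisson sampling. The constant $C_0$ is not optimized, although it can be avoided by taking $\lambda=\log p\,\log\log n$, at the cost of a factor $\log\log n$ in the conditions. We make no claim that \eqref{post} can be sampled in polynomial time. Like all oracle results, ours do not give uniform coverage for signals below the threshold (Leeb and P\"otscher, 2005). Finally, Theorem \ref{T3}(ii) leaves open how far a bias-corrected analysis could go beyond $s=o(n^{1/2})$.

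\appendix
\section*{Appendix}

Below, $c$ and $C$ do not depend on $C_0$, and $C_0\ge36$ is taken sufficiently large. We write $E^*$ and $\pr^*$ for conditioning on $D_\obs$. By compactness, for natural parameters in $\E$ the matrix $\Psi$ is Lipschitz, $cI\preceq\Psi\preceq CI$, and $Ee^{c|y|}\le C$. If $v$ has $k$ nonzero entries, then $|Xv|\le k^{1/2}\|v\|$. Note that \eqref{range} implies $s\le K$.

\section{Three lemmas}

The first lemma is a Bernstein inequality under the joint law of the population and the design; see Bertail and Cl\'emen\c{c}on (2019) for related design-based bounds.

\begin{lemma}\label{L1}
Let Assumption \ref{A3} hold and let $g=g(x,y,\delta)$. Then $E(\Pn g-Eg)^2\le CEg^2/n$. If $E|g|^k\le k!\,\sigma^2b^{k-2}$ for all $k\ge2$, then for $t>0$
\[
\pr\big[|\Pn g-Eg|>C\{\sigma(t/n)^{1/2}+bt/n\}\big]\le4e^{-t}.
\]
\end{lemma}

\noindent\emph{Proof.} By treating positive and negative parts separately, we may take $g\ge0$. Choose a constant $h\ge L\max_i\omega_i$. For every real $z$, the function $w\mapsto(e^{wz}-1)/w$ is nondecreasing on $(0,\infty)$. Assumption \ref{A3} with $b_i=z\omega_ig_i$ thus gives
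\[
E\{\exp(zn\Pn g)\mid\mathcal F\}\le\prod_{i=1}^N\Big\{1+\frac n{Nh}(e^{hzg_i}-1)\Big\}.
\]
The factors are independent and nonnegative. Hence
\[
\log E\exp\{zn(\Pn g-Eg)\}\le\frac nhE(e^{hzg}-1-hzg)\le\frac{nh\sigma^2z^2}{1-hb|z|},\qquad hb|z|<1 .
\]
Chernoff's bound gives the tail inequality. Letting $z\to0$ in the first inequality gives the variance bound for bounded $g$. Truncation and Fatou's lemma extend it to all $g$. \hfill$\square$

\medskip
Suppose that $Eg^2\le C$. By Lemma \ref{L1}, $\Pn|g|X_\tau^\T X_\tau$ is within $O_p(s/n^{1/2})=o_p(1)$ of its mean in Frobenius norm. The mean has bounded operator norm by Assumption \ref{A2} and the Cauchy--Schwarz inequality. Hence, with probability tending to one,
\begin{equation}\label{frob}
\big\|\Pn|g|X_\tau^\T X_\tau\big\|\le C .
\end{equation}

\begin{lemma}\label{L2}
Let Assumptions \ref{A1}--\ref{A3} and \eqref{range} hold. Put $\Delta=\hat\theta_\tau-\theta^\dagger$, $t_n=6\lambda/C_0$ and $\nu=(t_n/n)^{1/2}$.
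\begin{enumerate}
\item[(i)] With probability tending to one, $\Pn1\le2$ and $\Pn\delta|Xv|^2\ge c\|v\|^2$ for all $v$ with at most $2K$ nonzero entries.
\item[(ii)] We have $\|\Delta\|=O_p\{(s/n)^{1/2}\}$. With probability tending to one, $\nabla_\tau\ell(\hat\theta_\tau)=0$ and $\|\Delta\|_\infty+\|\nabla\ell(\hat\theta_\tau)\|_\infty\le C\nu$.
\item[(iii)] For bounded $a$, we have $a^\T\Delta=\Pn g_a+o_p(n^{-1/2})$. Under Assumption \ref{A4}, also $a^\T V_\tau a=\hat v(g_a)+o_p(1)$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} (i) The bound on $\Pn1$ follows from Lemma \ref{L1}. For the rest we use a standard truncation. Let $c$ be the constant in Assumption \ref{A2}, and put $G_v=\delta\min(|Xv|,b)^2$. For a sparse unit vector $v$ and a large constant $b$, we have $EG_v\ge c-C/b^2\ge c/2$. On a given support of size at most $2K$,
\[
|G_v-G_{v'}|\le2b(2K)^{1/2}\|v-v'\| .
\]
On each support, cover the unit sphere by a net whose mesh is a small multiple of $K^{-1/2}$. The nets have at most $\exp(CK\log p)\le\exp(Cn/C_0)$ points in total. Apply Lemma \ref{L1} with $t$ a small multiple of $n$. For large $C_0$, with probability tending to one, $\Pn G_v\ge c/4$ at all net points. Then $\Pn G_v\ge c/8$ at all sparse unit vectors.

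We work on this event from now on. On it, each $\Theta_\kappa$ has diameter at most $C$. Also, for $\theta\in\Theta_\kappa$ and $\theta'\in\Theta_{\kappa'}$ with $|\kappa|,|\kappa'|\le K$,
\begin{equation}\label{sc}
\ell(\theta')\ge\ell(\theta)+\nabla\ell(\theta)^\T(\theta'-\theta)+c_1\|\theta'-\theta\|^2,
\end{equation}
where $c_1>0$ is a constant. The same inequality holds for $\ell^*$.

(ii) Let $S=-\nabla\ell(\theta^\dagger)=\Pn\delta X^\T\varepsilon$. Its entries have mean zero, so $E\|S_\tau\|^2\le Cs/n$. By \eqref{sc}, $c_1\|\Delta\|\le\|S_\tau\|$. It follows that $\max_i|X_i\Delta|\le s^{1/2}\|\Delta\|=o_p(1)$. Thus $\hat\theta_\tau$ is an interior point and $\nabla_\tau\ell(\hat\theta_\tau)=0$.

Put $\hat\I=\Pn\delta X^\T\Psi(X\theta^\dagger)X$. For any $v$, Taylor's formula gives
\begin{align}
-v^\T\nabla\ell(\hat\theta_\tau)&=v^\T S-v^\T\I\Delta+r(v),\label{tay}\\
|r(v)|&\le\big\|\{(\hat\I-\I)v\}_\tau\big\|\,\|\Delta\|+C\big\|\Pn|Xv|X_\tau^\T X_\tau\big\|\,\|\Delta\|^2 .\nonumber
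\end{align}
Take $v_j=\I_{\tau,\tau}^{-1}e_j$ for $j\in\tau$, and $v_j=e_j-\I_{\tau,\tau}^{-1}\I_{\tau,j}$ for $j\notin\tau$. By Assumption \ref{A2}, $\|v_j\|\le C$ and $|Xv_j|\le Cs^{1/2}$.

The numbers $v_j^\T S$, the entries of $(\hat\I v_j)_\tau$ and the entries of $\Pn|Xv_j|X_\tau^\T X_\tau$ are at most $3p^3$ weighted means. Each satisfies Lemma \ref{L1} with $\sigma\le C$ and $b\le Cs^{1/2}$. We have $t_n\ge6\log p$, $t_n\to\infty$ and $s\nu^2\le1$. So, except with probability $12e^{-t_n/2}$, all of them lie within $C\nu$ of their expectations. On that event
\[
\max_j|r(v_j)|\le Cs^{1/2}\nu\|\Delta\|+C(1+s\nu)\|\Delta\|^2=o_p(\nu),
\]
because $s^2=o(n)$ and $\nu\ge n^{-1/2}$. For $j\in\tau$, the left side of \eqref{tay} vanishes and $v_j^\T\I\Delta=\Delta_j$. For $j\notin\tau$, the left side is $-\nabla_j\ell(\hat\theta_\tau)$ and $v_j^\T\I\Delta=0$. Both sup-norm bounds follow.

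(iii) Use \eqref{tay} with $v=\I_{\tau,\tau}^{-1}a_\tau$. The variance bound of Lemma \ref{L1} and \eqref{frob} give $r(v)=O_p(s/n)=o_p(n^{-1/2})$, which is the first claim.

For the second, $a^\T V_\tau a=\hat v(\hat g)$ with $\hat g=\delta a_\tau^\T H_1^{-1}X_\tau^\T\{y-\mu(X\hat\theta_\tau)\}$. We have $\max_i|X_i\Delta|=o_p(1)$ and $\|H_1-\I_{\tau,\tau}\|=O_p(s/n^{1/2})$. Together with \eqref{frob} for $g=1$ and $g=|\varepsilon|^2$, this gives $\Pn(\hat g-g_a)^2=o_p(1)$. Finally, by Assumption \ref{A4}, $\hat v^{1/2}$ is a seminorm with $\hat v(z)\le C\Pn z^2$, and $\Pn g_a^2=O_p(1)$. \hfill$\square$

\medskip
Now consider one imputation from $\theta^*\in\Theta_\kappa$, and put $\xi=\Pn(1-\delta)X_\kappa^\T\{y^*-\mu(X\theta^*)\}$. Given $\theta^*$, this is a sum of independent centred terms. Write $\ell^*=\ell+\ell_0$. We have $\ell(\hat\theta^*_\kappa)\ge\ell(\hat\theta_\kappa)+c_1\|\hat\theta^*_\kappa-\hat\theta_\kappa\|^2$, the function $\ell_0$ is convex, and $\ell^*(\hat\theta^*_\kappa)\le\ell^*(\hat\theta_\kappa)$. Therefore
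\begin{equation}\label{lip}
\|\hat\theta^*_\kappa-\hat\theta_\kappa\|\le c_1^{-1}\|\nabla_\kappa\ell_0(\hat\theta_\kappa)\|\le C\big(\|\xi\|+\|\Pn X_\kappa^\T X_\kappa\|\,\|\theta^*-\hat\theta_\kappa\|\big).
\end{equation}
In the next lemma $\kappa=\tau$, and we drop this subscript.

\begin{lemma}\label{L3}
Let the conditions of Lemma \ref{L2} and Assumption \ref{A4} hold. Let $\theta^*\in\Theta_\tau$ be random, and put $d^*=\theta^*-\hat\theta$. Suppose that $E^*\|d^*\|^4=O_p(s^2/n^2)$ and that $n\,\pr^*(s^{1/2}\|d^*\|>\alpha)=o_p(1)$ for every $\alpha>0$. For bounded $a$, put $u=H^{-1}a$. Then:
\begin{enumerate}
\item[(i)] $nE^*\{a^\T(\hat\theta^*-\hat\theta)-a^\T Jd^*-u^\T\xi\}^2=o_p(1)$;
\item[(ii)] $n^2E^*(u^\T\xi)^4=O_p(1)$ and $E^*|n\,{\rm var}^*(u^\T\xi\mid\theta^*)-u^\T\Omega_0u|=o_p(1)$;
\item[(iii)] $E^*|n\,a^\T\hat V^*a-u^\T(\Omega_1+\Omega_0)u|=o_p(1)$.
\end{enumerate}
\end{lemma}

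\noindent\emph{Proof.} We have $\|u\|\le C$, $\max_i|X_iu|\le Cs^{1/2}$ and $\Pn|Xu|^2\le C$. Hence $n^2E^*(u^\T\xi)^4\le C(1+s/n)$. Also, the conditional variance of $n^{1/2}u^\T\xi$ is $u^\T\Omega_0u$ with $\Psi$ evaluated at $X\theta^*$ instead of $X\hat\theta$. The difference is at most $Cs^{1/2}\|d^*\|$, which proves (ii).

Let $d=\hat\theta^*-\hat\theta$. Since $E^*\|\xi\|^4\le s\sum_jE^*\xi_j^4\le Cs^2/n^2$, inequality \eqref{lip} gives $E^*\|d\|^4=O_p(s^2/n^2)$. Bernstein's inequality, applied on a $1/2$-net of the unit sphere of $\mathbb{R}^s$, gives
\[
\pr^*(s^{1/2}\|\xi\|>\alpha)\le2\cdot5^s\exp(-c_\alpha n/s)=o(1/n).
\]
Hence $\hat\theta^*$ is an interior point outside an event of conditional probability $o_p(1/n)$. That event is negligible in (i), because $a^\T d$ and $a^\T Jd^*$ are bounded and (ii) controls $u^\T\xi$.

Outside the event, subtracting the score equations for $\hat\theta^*$ and $\hat\theta$ gives
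\[
\Pn X^\T\{\mu(X\hat\theta^*)-\mu(X\hat\theta)\}=\xi+\Pn(1-\delta)X^\T\{\mu(X\theta^*)-\mu(X\hat\theta)\}.
\]
Multiplying by $u^\T$ and expanding, we obtain
\[
|a^\T d-a^\T Jd^*-u^\T\xi|\le C\big\|\Pn|Xu|X^\T X\big\|\,(\|d\|^2+\|d^*\|^2).
\]
It remains to show that the matrix norm is $O_p(1)$. Let $H^\dagger=E\{X^\T\Psi(X\theta^\dagger)X\}$ and $u^\dagger=(H^\dagger)^{-1}a$. By Lemma \ref{L1} and \eqref{frob},
\[
\|u-u^\dagger\|\le C\|\{H^\dagger-H(\theta^\dagger)\}u^\dagger\|+C\big\|\Pn|Xu^\dagger|X^\T X\big\|\,\|\Delta\|=O_p\{(s/n)^{1/2}\}.
\]
Thus $\max_i|X_i(u-u^\dagger)|=o_p(1)$, and \eqref{frob} with $g=|Xu^\dagger|$ and $g=1$ completes the proof of (i).

For (iii), $n\,a^\T\hat V^*a=\hat v(z^*)$, where $z^*=(Xu^*)^\T e^*$, $u^*=H(\hat\theta^*)^{-1}a$, and $e^*$ is the completed-data residual at $\hat\theta^*$. Let $e=y-\mu(X\hat\theta)$ for respondents and $e=y^*-\mu(X\theta^*)$ for nonrespondents, and put $z=(Xu)^\T e$. Both $\|u^*-u\|$ and $\max_i|e_i^*-e_i|$ are at most $Cs^{1/2}(\|d\|+\|d^*\|)$. Hence
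\[
\Pn(z^*-z)^2\le Cs(\|d\|^2+\|d^*\|^2)\big(1+\|\Pn|e|^2X^\T X\|\big).
\]
The last factor has conditional second moment $O_p(1)$. For respondents this is \eqref{frob}. For nonrespondents the same Frobenius argument applies given $\theta^*$. So $E^*\Pn(z^*-z)^2=O_p(s^2/n)$, and by the seminorm property it suffices to treat $\hat v(z)$.

Given $\theta^*$, the vector $(z_i)$ is the sum of a fixed part $\bar z=(\delta_iz_i)$ and independent centred terms. By Assumption \ref{A4}, the conditional mean of $\hat v(z)$ is $u^\T(\Omega_1+\Omega_0)u$ up to an error $o(1)+Cs^{1/2}\|d^*\|$. Since $D^2\preceq CD$, the conditional variance is at most
\[
\frac C{n^2}\Big\{\sum_i(D\bar z)_i^2|X_iu|^2+\sum_{i,j}d_{ij}^2|X_iu|^2|X_ju|^2\Big\}\le\frac{Cs}{n^2}\Big\{\bar z^\T D\bar z+\sum_id_{ii}|X_iu|^2\Big\}=O_p(s/n).
\]
This proves (iii). \hfill$\square$

\section{Proof of Theorem \ref{T1}}

Work on the events of Lemma \ref{L2}, and put $h=\hat\theta_\kappa-\hat\theta_\tau$. The gradient of $\ell$ at $\hat\theta_\tau$ vanishes on $\tau$, so \eqref{sc} gives
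\[
\ell(\hat\theta_\kappa)-\ell(\hat\theta_\tau)\ge c_1\|h\|^2-C\nu|\kappa\setminus\tau|^{1/2}\|h\|\ge\frac{c_1}2\|h\|^2-C\nu^2|\kappa\setminus\tau| .
\]
For large $C_0$ we have $Cn\nu^2\le\lambda/2$ and $\|\Delta\|_\infty\le\beta/2$. The latter gives $\|h\|^2\ge|\tau\setminus\kappa|\beta^2/4$, and hence $c_1n\|h\|^2/4\ge(3/2)\lambda|\tau\setminus\kappa|$ for large $C_0$. Therefore
\[
\frac{p(\kappa\mid D_\obs)}{p(\tau\mid D_\obs)}\le\exp\Big\{-\frac{c_1}4n\|h\|^2-\frac\lambda2\big(|\kappa\setminus\tau|+|\tau\setminus\kappa|\big)\Big\}.
\]
The function $(1+z)e^{-c_1z/4}$ is bounded on $[0,\infty)$, and $p\le e^{\lambda/6}$. So the sum in the theorem is at most $C\{(1+e^{-\lambda/2})^p-1\}\le Ce^{-\lambda/3}$. The total variation bound follows by coupling the two procedures so that they agree whenever $\kappa^{(m)}=\tau$.

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}

\emph{Crude bounds.} With probability tending to one, for all $\kappa$, the inverses of $H_1$ and $H(\theta)$ have norm at most $C$, and $\|\Pn X_\kappa^\T X_\kappa\|+\|\Omega_0\|+\|\Omega_1\|\le Cp$. For $\kappa=\tau$ the last bound improves to $C$, by \eqref{frob}. This verifies \eqref{Sig} for $\Sigma_\kappa=V_\kappa$. It also verifies it for \eqref{cal}, because $\|(V_\kappa-U_\kappa)_+\|\le\|V_\kappa\|$ and Lemma \ref{L2}(i) with $1-\delta$ bounds $\|H_0^{-1}\|$.

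By \eqref{Sig}, \eqref{lip} and the fact that projections are nonexpansive,
\[
\|V_\kappa\|+\|\Gamma_\kappa\|+nE^*\big(\|\hat\theta^{(m)}-\hat\theta_\kappa\|^2+\|\hat V^{(m)}\|\ \big|\ \kappa^{(m)}=\kappa\big)\le Cp^6 .
\]
Since $p^6\le e^{\lambda/6}$, Theorem \ref{T1} yields
\begin{equation}\label{wrong}
E^*\Big[\big\{1+n\|\hat\theta^{(m)}-\hat\theta_\tau\|^2+n\|\hat V^{(m)}\|+\|V_{\kappa^{(m)}}\|+\|\Gamma_{\kappa^{(m)}}\|\big\}\,1(\kappa^{(m)}\ne\tau)\Big]=o_p(1).
\end{equation}
Theorem \ref{T1} also gives $nE^*(a^\T B_{\rm mod}a)=o_p(1)$. Together with \eqref{wrong}, this proves the expansion of $\hat T_\MI$ in (ii).

\emph{Draws from the true model.} Here $\theta^*$ is the projection of $\hat\theta_\tau+n^{-1/2}\zeta$, with $\zeta\sim\N(0,\Sigma_\tau)$. We have $E^*\|\zeta\|^4\le Cs^2$. Since $s=o(n/s)$, Gaussian concentration gives $\pr^*\{\|\zeta\|>\alpha(n/s)^{1/2}\}\le\exp(-c_\alpha n/s)$. So Lemma \ref{L3} applies, and the projection is active only on an event of exponentially small probability.

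Couple each draw with a draw from the model $\tau$, the two being equal when $\kappa^{(m)}=\tau$. By Lemma \ref{L3}(i) and \eqref{wrong},
\[
E^*\{n^{1/2}a^\T(\hat\theta^{(m)}-\hat\theta_\tau)-Z_m\}^2=o_p(1),\qquad Z_m=a^\T J_\tau\zeta_m+n^{1/2}u^\T\xi_m .
\]
Given $D_\obs$, the $Z_m$ are independent and identically distributed. They have mean zero, variance $a^\T\Gamma_\tau a+o_p(1)$ and fourth moment $O_p(1)$. The approximation errors change the sample mean and the sample standard deviation by $o_p(1)$, whatever the value of $M$.

If $M\to\infty$, Chebyshev's inequality now gives the first claim of (i), and $n\,a^\T Ba=a^\T\Gamma_\tau a+o_p(1)$. Lemma \ref{L3}(iii) and \eqref{wrong} give $n\,a^\T Wa=u^\T(\Omega_1+\Omega_0)u+o_p(1)$. Adding the two expressions proves the second claim of (i).

\emph{Normality.} By Lemma \ref{L2}(iii),
\[
n^{1/2}a^\T(\hat\theta_\MI-\theta^\dagger)=n^{1/2}\Pn g_a+M^{-1}\sum_mZ_m+o_p(1),\qquad a^\T V_\tau a=\sigma_n^2+o_p(1),
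\]
and $\sigma_n$ is bounded because $\hat v(g_a)=O_p(1)$. If $M\to\infty$, the average of the $Z_m$ is $o_p(1)$ and the result follows from Assumption \ref{A5}.

Otherwise, by passing to subsequences, we may suppose that $M$ is constant and that $\sigma_n^2$ and $a^\T\Gamma_\tau a$ have nonrandom limits $\sigma^2$ and $\gamma$. Given $\zeta_m$, the summands of $n^{1/2}u^\T\xi_m$ have total absolute third moment $O_p\{(s/n)^{1/2}\}$. Lyapunov's theorem and Lemma \ref{L3}(ii) then give $E^*\exp(itZ_m)\to\exp(-t^2\gamma/2)$ in probability. Since $\Pn g_a$ is a function of $D_\obs$, the limit law is $\N(0,\sigma^2+\gamma/M)$. This proves (ii).

\emph{The corollary.} The expansion follows from (i) and the identity $U+(V-U)_+=V+(U-V)_+$. For any $\Sigma$ we have $U+J\Sigma J^\T-V\succeq U-V$. Consistency for some $\Sigma$ therefore forces $\|(U-V)_+\|=o_p(1)$.

\section{Proof of Theorem \ref{T3}}

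(i) Let $P_j$ be the law of the data under $\beta e_j$, and $P_0$ the law under $\theta=0$. The Kullback--Leibler divergences are ${\rm KL}(P_1,P_2)=n\beta^2$ and ${\rm KL}(P_j,P_0)=n\beta^2/2$. The two error probabilities of any test between $P_1$ and $P_2$ sum to at least $\exp(-n\beta^2)/2$ (Tsybakov, 2009, Lemma 2.6). Hence $n\beta^2\to\infty$. By Fano's inequality, the average probability of success is at most $(n\beta^2/2+\log2)/\log p$. The second claim follows.

(ii) Put $k_i=I_i/\pi_i$. Then $E(k_i\mid y_i)=1$, $E(k_i^2y_i)=(2\pi)^{-1/2}$ and $E(k_i^2y_i^2)=3/2$, and $x_i$ is independent of $(k_i,y_i)$. Let
\[
S=n^{-1}\sum_ik_iy_ix_i,\qquad Z=n^{-1}\sum_i(k_ix_ix_i^\T-I).
\]
Each summand of $Z$ is centred. Its square has mean $(3s/2-1)I$, and the trace of its fourth power is at most $Cs^4$. Hence $E\,{\rm tr}Z^4\le C(s^4/n^3+s^3/n^2)\to0$, and $\|Z\|=o_p(1)$.

Write $\|S\|^2$ and $(Ze_1)^\T S$ as double sums. In each, the off-diagonal terms have mean zero and total variance $O(s/n^2)$. The diagonal terms are $n^{-2}sk_i^2y_i^2$ and $n^{-2}(sk_i^2y_i-k_iy_i)$, respectively. Therefore
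\[
\|S\|^2=\frac sn\Big\{\frac32+o_p(1)\Big\},\qquad(Ze_1)^\T S=\frac sn\{(2\pi)^{-1/2}+o_p(1)\}.
\]
The unconstrained estimator $\hat\theta=(I+Z)^{-1}S$ satisfies $\max_i|x_i^\T\hat\theta|\le s^{1/2}\|\hat\theta\|=(3/2)^{1/2}\gamma+o_p(1)$. So it equals $\hat\theta_\MI$ with probability tending to one. Its first coordinate is
\[
S_1-(Ze_1)^\T S+(Ze_1)^\T(I+Z)^{-1}ZS .
\]
The last term is $o_p(s/n)$, because $\|Ze_1\|$ and $\|S\|$ are $O_p\{(s/n)^{1/2}\}$. Since $n^{1/2}S_1\to\N(0,3/2)$ in distribution, the claim follows.

\section{Proof of Theorem \ref{T4}}

Lemmas \ref{L1}--\ref{L3} apply with $\lambda=\log n$. Let $\Theta$ be the parameter set of the full model, and let $(\kappa_t,\theta_t)$ be the model and parameter drawn at iteration $t$. We work on an event for $D_\obs$ whose probability tends to one. All bounds below are uniform in $t$ and in the initial law.

\emph{Step 1: the model weights.} For any function $b(x)$ and unit vector $v$,
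\[
E\big(\delta[(Xv)^\T\{y-b(x)\}]^2\big)\ge E\{\delta(Xv)^\T\Psi Xv\}\ge c .
\]
Take $b(x)=\mu(X\theta)$, with $\mu$ extended outside $\E$ by projection. The integrand is Lipschitz in $(\theta,v)$ over a bounded set, so the uniform law of large numbers applies. The respondents alone thus ensure that $n\tilde V\succeq cI$, whatever the imputed values.

By Markov's inequality with fourth moments, the completed data satisfy $\Pn|y|^2\le C$ except with conditional probability $O(n^{-2})$. In that case $n\tilde V\preceq CI$, and the prior densities in step (a) are evaluated on a bounded set. The weight of $\kappa$ then lies between constant multiples of
\begin{equation}\label{wt}
n^{|\bar\kappa|/2}\exp(-Q_\kappa/2),\qquad cn\|\tilde\theta_{\bar\kappa}\|^2\le Q_\kappa\le Cn\|\tilde\theta_{\bar\kappa}\|^2 .
\end{equation}
Comparison with the full model shows that the selected model has $\|\tilde\theta_{\bar\kappa}\|\le n^{-1/4}$, except with conditional probability $O(n^{-2})$.

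\emph{Step 2: a contraction.} Define
\[
\Phi(\theta)=\Pn\{\psi(X\theta^\dagger)-\psi(X\theta)-\mu(X\theta)^\T X(\theta^\dagger-\theta)\},
\]
and split it into the respondents' part $\Phi_1$ and the nonrespondents' part $\Phi_0$. On $\Theta$,
\[
c\|\theta-\theta^\dagger\|^2\le\Phi_1(\theta)\le\Phi(\theta)\le C\|\theta-\theta^\dagger\|^2 .
\]
Hence $\Phi_0\le\rho\Phi$ for a constant $\rho<1$. Also $\nabla\Phi(\theta)=H(\theta)(\theta-\theta^\dagger)$, so for each $\alpha>0$,
\begin{equation}\label{pert}
\Phi(\theta')\le(1+\alpha)\Phi(\theta)+C_\alpha\|\theta'-\theta\|^2\qquad(\theta,\theta'\in\Theta).
\end{equation}

Impute from $\theta_t$, and let $\xi$ be the full-model imputation noise. Up to a constant, $\ell^*(\theta)=\ell(\theta)+\Lambda(\theta)-\xi^\T\theta$, where
\[
\Lambda(\theta)=\Pn(1-\delta)\{\psi(X\theta)-\psi(X\theta_t)-\mu(X\theta_t)^\T X(\theta-\theta_t)\}\ge0,\qquad\Lambda(\theta^\dagger)=\Phi_0(\theta_t).
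\]
If $\kappa\supset\tau$, then $\theta^\dagger\in\Theta_\kappa$, so $\nabla\ell^*(\hat\theta^*_\kappa)^\T(\theta^\dagger-\hat\theta^*_\kappa)\ge0$. With $S=-\nabla\ell(\theta^\dagger)$ and \eqref{sc}, we get
\begin{align}
\Phi(\hat\theta^*_\kappa)\le\ell^*(\theta^\dagger)-\ell^*(\hat\theta^*_\kappa)
&\le\Phi_0(\theta_t)+(S+\xi)^\T(\hat\theta^*_\kappa-\theta^\dagger)-c_1\|\hat\theta^*_\kappa-\theta^\dagger\|^2\nonumber\\
&\le\rho\,\Phi(\theta_t)+C\|S+\xi\|^2 .\label{con}
\end{align}
In particular, \eqref{con} holds for $\tilde\theta$.

Suppose instead that the selected $\kappa$ does not contain $\tau$, and exclude the exceptional events of Step 1. Then $\|\tilde\theta-\theta^\dagger\|\ge\beta/2$, so $\Phi(\tilde\theta)\ge c$. Set the $\bar\kappa$ coordinates of $\tilde\theta$ to zero, and then move a fraction $Cn^{-1/4}$ of the way towards $\theta^\circ$. By Assumption \ref{A1} and convexity, the result lies in $\Theta_\kappa$, and it is within $O(n^{-1/4})$ of $\tilde\theta$. Since $\ell^*$ is Lipschitz and strongly convex on $\Theta$, with minimizer $\tilde\theta$, it follows that $\|\hat\theta^*_\kappa-\tilde\theta\|^2=O(n^{-1/4})$. Hence $\Phi(\hat\theta^*_\kappa)\le\{1+o(1)\}\Phi(\tilde\theta)$.

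The noise $\xi$ and the normal perturbation in step (b) have fourth moments $O(n^{-2})$. The exceptional events have probability $O(n^{-2})$, and $\Phi$ is bounded. Combining \eqref{pert} and \eqref{con}, we obtain, for a constant $\rho'<1$,
\[
\{E^*\Phi(\theta_{t+1})^2\}^{1/2}\le\rho'\{E^*\Phi(\theta_t)^2\}^{1/2}+C(\|S\|^2+n^{-1}).
\]
So there is $T_0=O(\log n)$ such that $E^*\|\theta_t-\theta^\dagger\|^4=O_p(n^{-2})$ for all $t\ge T_0$. By \eqref{con}, the same bound holds for $\tilde\theta$ and for every $\hat\theta^*_\kappa$ with $\kappa\supset\tau$, computed from the data imputed with $\theta_t$.

\emph{Step 3: selection.} For $t\ge T_0$ we thus have $Q_\tau=O_p(1)$ in \eqref{wt}. A model strictly containing $\tau$ has weight $O_p(n^{-1/2})$ relative to $\tau$. A model not containing $\tau$ has $Q_\kappa\ge cn$ with probability tending to one. Hence $\pr^*(\kappa_{t+1}\ne\tau)=o_p(1)$.

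Moreover, $\kappa_t\not\supset\tau$ forces $\|\theta_t-\theta^\dagger\|\ge\beta$, which has conditional probability $O_p(n^{-2})$. So the completed-data estimator under $\kappa_t$ also has fourth moment $O_p(n^{-2})$ about $\theta^\dagger$. Every sandwich matrix has second moment $O_p(n^{-2})$. By the Cauchy--Schwarz inequality, wrong models and active projections therefore contribute $o_p(1)$ to all the normalized first and second moments below.

\emph{Step 4: the limit.} Put $d_t=n^{1/2}(\theta_t-\hat\theta_\tau)_\tau$. Apply Lemma \ref{L3} with $\theta^*=\theta_t$ if $\kappa_t=\tau$ and $\theta^*=\hat\theta_\tau$ otherwise. Its tail condition follows from the fourth moment bound, since $s$ is fixed. For $t>T_0$, up to errors that are $o_p(1)$ in conditional mean square,
\begin{equation}\label{ar}
n^{1/2}(\hat\theta^*_\tau-\hat\theta_\tau)=Jd_t+n^{1/2}H^{-1}\xi_t,\qquad d_{t+1}=Jd_t+n^{1/2}H^{-1}\xi_t+\zeta_t .
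\end{equation}
Here $\xi_t$ is centred given the past, and $\zeta_t\sim\N(0,n\hat V^*_\tau)$ given the completed data. By Lemma \ref{L3}(ii) and (iii), the two noise terms have covariances converging to $H^{-1}\Omega_0H^{-1}$ and $H^{-1}(\Omega_1+\Omega_0)H^{-1}$. These sum to $U$, so
\[
E^*d_{t+1}=JE^*d_t+o_p(1),\qquad E^*d_{t+1}d_{t+1}^\T=J(E^*d_td_t^\T)J^\T+U+o_p(1).
\]
The matrix $J$ is similar to $H^{-1/2}H_0H^{-1/2}$, whose eigenvalues lie in $[0,1)$. Consequently, for $T\ge2T_0+\log n$, we have $E^*d_T=o_p(1)$ and $E^*d_Td_T^\T=R+o_p(1)$. The matrix $R$ is the unique solution of $R=JRJ^\T+U$.

Now use the first relation in \eqref{ar} and average over the independent runs, whose fourth moments are bounded. The coordinates outside $\tau$ are negligible by Step 3. On $\tau$,
\[
n^{1/2}(\hat\theta_\MI-\hat\theta_\tau)\to0,\qquad nB\to JRJ^\T+H^{-1}\Omega_0H^{-1},\qquad nW\to H^{-1}(\Omega_1+\Omega_0)H^{-1}
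\]
in probability. Hence $n\hat V_\MI\to JRJ^\T+U=R$. Lemma \ref{L2}(iii) and Lyapunov's theorem give $n^{1/2}(\hat\theta_\tau-\theta^\dagger)_\tau\to\N(0,V)$ in distribution.

Finally, $R=V$ if and only if $V=JVJ^\T+U$, that is, $HVH-H_0VH_0=\Omega_1+2\Omega_0$. The left side equals $\Omega_1+\Omega_1H_1^{-1}H_0+H_0H_1^{-1}\Omega_1$, which gives \eqref{iff}.

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

An, Z., Dagdoug, M. and Haziza, D. (2026). Variable selection for linear regression imputation in surveys. arXiv:2603.04576.

Bertail, P. and Cl\'emen\c{c}on, S. (2019). Bernstein-type exponential inequalities in survey sampling: conditional Poisson sampling schemes. \emph{Bernoulli} 25, 3527--3554.

Cattaneo, M. D., Jansson, M. and Ma, X. (2019). Two-step estimation and inference with possibly many included covariates. \emph{Rev. Econ. Stud.} 86, 1095--1122.

Chen, J. and Chen, Z. (2008). Extended Bayesian information criteria for model selection with large model spaces. \emph{Biometrika} 95, 759--771.

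Fan, Y. and Tang, C. Y. (2013). Tuning parameter selection in high dimensional penalized likelihood. \emph{J. R. Statist. Soc. B} 75, 531--552.

Goh, G. and Kim, J. K. (2018). Accounting for model uncertainty in multiple imputation under complex sampling. arXiv:1811.11950. Later published in \emph{Scand. J. Statist.}; we refer to the 2018 version.

Jasiak, J. and Tuvaandorj, P. (2023). Selective inference for survey-weighted generalized linear models: growing dimension and average marginal effects. arXiv:2304.07855.

Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Statist.} 11, 286--295.

Kim, J. K., Brick, J. M., Fuller, W. A. and Kalton, G. (2006). On the bias of the multiple-imputation variance estimator in survey sampling. \emph{J. R. Statist. Soc. B} 68, 509--521.

Kim, J. K. and Yang, S. (2017). A note on multiple imputation under complex sampling. \emph{Biometrika} 104, 221--228.

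Kott, P. S. (1995). A paradox of multiple imputation. \emph{Proc. Survey Research Methods Section}, American Statistical Association.

Kunstner, F., Kumar, R. and Schmidt, M. (2021). Homeomorphic-invariance of EM: non-asymptotic convergence in KL divergence for exponential families via mirror descent. \emph{Proc. AISTATS}.

Leeb, H. and P\"otscher, B. M. (2005). Model selection and inference: facts and fiction. \emph{Econometric Theory} 21, 21--59.

Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.

Lu, H., Freund, R. M. and Nesterov, Y. (2018). Relatively smooth convex optimization by first-order methods, and applications. \emph{SIAM J. Optim.} 28, 333--354.

Lumley, T. and Scott, A. (2015). AIC and BIC for modeling with complex survey data. \emph{J. Surv. Statist. Methodol.} 3, 1--18.

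Morikawa, K., Kim, J. K. and Chang, W. (2026). Coherent and robust Bayesian inference under informative sampling via sample-level weight models. arXiv:2609.16225.

Nielsen, S. F. (2000). The stochastic EM algorithm: estimation and asymptotic results. \emph{Bernoulli} 6, 457--489.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} 16, 356--366.

Robins, J. M. and Wang, N. (2000). Inference for imputation estimators. \emph{Biometrika} 87, 113--124.

Rubin, D. B. (1987). \emph{Multiple Imputation for Nonresponse in Surveys}. Wiley.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Wainwright, M. J. (2009). Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. \emph{IEEE Trans. Inform. Theory} 55, 5728--5741.

Wang, N. and Robins, J. M. (1998). Large-sample theory for parametric multiple imputation procedures. \emph{Biometrika} 85, 935--948.

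Williams, M. R. and Savitsky, T. D. (2021). Uncertainty estimation for pseudo-Bayesian inference under complex sampling. \emph{Int. Statist. Rev.} 89, 72--107.

Xu, C., Chen, J. and Mantel, H. (2013). Pseudo-likelihood-based Bayesian information criterion for variable selection in survey data. \emph{Survey Methodology} 39, 303--322.

\endgroup
\end{document}
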